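\documentclass{amsart}
\usepackage{amssymb}
\usepackage{natbib}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\LD}{\mathrm{LD}}
\newcommand{\DLD}{\lVert\Delta\mathrm{LD}\rVert}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Lagrangian descriptors for every seed]{Lagrangian descriptors detect
logistic chaos from every initial condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical experiments indicate that the length of a logistic orbit with a fixed
seed depends smoothly on the parameter where the Lyapunov exponent is negative,
and roughly where it is positive. We prove a quantitative form of this
dichotomy for \emph{every} seed $x_0\in(0,1)$ and almost every parameter. The
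exponent $\lambda$ of the orbit exists and is not zero. If $\lambda<0$, the
second derivative of the length grows at most linearly with time. If
$\lambda>0$, its running maximum grows at the exact exponential rate $2\lambda$.
The main step shows that every seed is automatically transverse to the dynamics
at almost every chaotic parameter.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper gives a proof, for the logistic model, of the observation on which
chaos detection by Lagrangian descriptors (LDs) rests. LDs originate in the
study of fluid transport \citep{JM09}. For a map, the LD of an orbit is the
length of the polygon through its successive points. Consider
\[
 x_{n+1}=\mathcal L_\mu(x_n)=\mu x_n(1-x_n),\qquad 3<\mu<4,
\]
with a seed $x_0\in(0,1)$ that does not depend on $\mu$. The LD, the index of
\cite{D22} taken along the parameter axis, and the finite-time Lyapunov exponent
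(FTLE) are
\begin{equation}\label{eq:def}
 \LD(\mu;N)=\sum_{n=0}^{N-1}|x_{n+1}-x_n|,\quad
 \DLD(\mu;N)=|\partial_\mu^2\LD(\mu;N)|,\quad
 \lambda_N(\mu)=\frac1N\sum_{n=1}^{N}\log|\mathcal L_\mu'(x_n)|.
\end{equation}
Logarithms are natural, and the FTLE starts at $n=1$ so that $x_0=1/2$ is
allowed. We discard the countably many $\mu$ for which the orbit hits a fixed
point, or hits $1/2$ at a positive time. Near any other parameter,
$\LD(\cdot\,;N)$ is a polynomial.

\cite{D23} computed these landscapes for $x_0=0.15$ and found that the sign of
the FTLE separates their smooth parts from their rough parts. LD indicators have
been benchmarked on many other models \citep{H22,Z23,C25}. On the theoretical
side, \cite{JG25} derive upper bounds for the difference between the LDs of
neighbouring orbits, and \cite{JG26} estimate the fluctuations of the mean length
under Diophantine or mixing hypotheses. These works give no lower bound for the
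derivatives of the LD.

Such a bound needs information on one prescribed orbit as the parameter varies.
Almost every logistic map has an attracting cycle or an absolutely continuous
invariant probability \citep{L02}. Fubini's theorem therefore describes the
statistics of almost every seed, but of no particular one. The critical seed
$1/2$ is known to be typical for almost every parameter \citep{BC85,AM05a,AM05b}.
For other marked points, \cite{S11} and \cite{P17} obtain typicality in piecewise
expanding families, assuming a growth condition on the parameter derivative.
\cite{DGV21}, \cite{JX23} and the preprint \citetalias{DR26} obtain growth of
this derivative almost everywhere for the bifurcation measure, a measure on the
complex parameter space. To our knowledge, the case of Lebesgue measure and an
arbitrary seed was open.

The paper proceeds as follows. Sect.\,\ref{sec:main} states the theorem and the
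known results that we use. Sect.\,\ref{sec:cont} continues the orbits of a
chaotic map to one side of its parameter. Sect.\,\ref{sec:flat} is the core of
the argument, and shows that a seed cannot follow these continuations too
closely. Sect.\,\ref{sec:growth} deduces exponential growth.
Sect.\,\ref{sec:index} treats the periodic windows and returns to the index.
Sect.\,\ref{sec:ccl} contains final remarks.

\section{The LD landscape of the logistic model}\label{sec:main}

\begin{theorem}\label{thm}
Fix any $x_0\in(0,1)$. For Lebesgue almost every $\mu\in(3,4)$, the orbit of
$x_0$ is equidistributed for the physical measure $\nu_\mu$ of $\mathcal L_\mu$,
and
\[
 \lambda_N(\mu)\to\lambda(\mu):=\int\log|\mathcal L_\mu'|\,\dd\nu_\mu\neq0,
 \qquad
 \frac{\LD(\mu;N)}N\to\ell(\mu):=\int|\mathcal L_\mu(x)-x|\,\dd\nu_\mu(x).
\]
\begin{enumerate}
\item[(i)] If $\lambda(\mu)<0$, then $\ell$ is real analytic near $\mu$ and
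$\DLD(\mu;N)=|\ell''(\mu)|\,N+O(1)$.
\item[(ii)] If $\lambda(\mu)>0$, then
\[
 \lim_{n\to\infty}\frac1n\log|\partial_\mu x_n|=\lambda(\mu),\qquad
 \lim_{N\to\infty}\frac1N\log\max_{n\le N}\DLD(\mu;n)=2\lambda(\mu).
\]
\end{enumerate}
\end{theorem}

The difficulty lies in the first limit of (ii). One has
\begin{equation}\label{eq:T}
 \frac{\partial_\mu x_{n+1}}{\prod_{j=1}^n\mathcal L_\mu'(x_j)}
 =\sum_{k=0}^n\frac{x_k(1-x_k)}{\prod_{j=1}^k\mathcal L_\mu'(x_j)} .
\end{equation}
If the exponent is positive, this series converges. If its sum is zero, the
orbit is unstable while $\partial_\mu x_n$ grows only subexponentially, so the
instability is not seen along the parameter axis. The sum is not an analytic
function of $\mu$, and nothing obvious prevents it from vanishing on a set of
positive measure. Theorem~\ref{thm} shows that this happens for no seed.

We work with $f_a(y)=a-y^2$, where $y=\mu(x-\frac12)$ and
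$a=\mu(\mu-2)/4\in(\frac34,2)$. The phase space is $I_a=[-\mu/2,\mu/2]$, and the
seed becomes $X(a)=\mu(x_0-\frac12)$. Put
\[
 \xi_n(a)=f_a^n(X(a)),\qquad c_i=f_a^i(0),\qquad D_i=Df_a^i(c_1).
\]
The functions $\xi_n$ are holomorphic for $\Re a>0$. By \cite{L02} and
\cite{AM05a}, for almost every $a$, either $f_a$ has an attracting cycle or there
are $C_0,\lambda_0>0$ with
\begin{equation}\label{eq:CE}
 |D_i|\ge e^{\lambda_0i}/C_0,\qquad |c_i|\ge i^{-2}/C_0\qquad(i\ge1).
\end{equation}
In the second case the following facts are known, after decreasing $\lambda_0$.
\begin{enumerate}
\item[(K1)] Every cycle of period $p$ in $I_a$ has a multiplier of modulus at
least $e^{\lambda_0p}$ \citep{NS98}.
\item[(K2)] $\tau=\tau(a):=\sum_{i\ge0}1/D_i$ is not zero \citep{Le02}.
\item[(K3)] There is a unique absolutely continuous invariant probability
$\nu_a$, and its exponent $\lambda(a)$ is at least $\lambda_0$. Let $\psi$ be
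Lipschitz or equal to $\log|f_a'|$, and let $\varepsilon>0$. Then the Lebesgue
measure of the set of $y\in I_a$ with
$|\frac1m\sum_{j<m}\psi(f_a^jy)-\int\psi\,\dd\nu_a|>\varepsilon$ decays
exponentially in $m$.
\end{enumerate}
Large deviations for these maps go back to \cite{KN92}. The form (K3) follows
from the tower with exponential tails \citep{Y98,BLS03} and the theorem of
\cite{MN08} for H\"older observables on it. For $\log|f_a'|$ one uses the bounded
observable equal to $R^{-1}\log|Df_a^R|$ on a column of height $R$. The passage
from $\nu_a$ to Lebesgue measure uses three standard facts. The entrance time to
the support of $\nu_a$ has an exponential tail, by Ma\~n\'e's theorem. The density
of $\nu_a$ is bounded below on this support \citep{K90}. Finally
$|f_a^{-k}A|\le C|A|^{1/2}$ uniformly in $k$ \citep{NvS91}. The last fact and
Lemma~\ref{lem:exp} below also show that, outside an exponentially small set, an
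initial or final piece of orbit of length $\varepsilon m$ contributes
$O(\varepsilon m)$ to $\log|Df_a^m|$.

From now on, $K$ is the set of $a\le2-1/C_0$ satisfying all this with given
$C_0,\lambda_0$ and with $\tau(a)\ge1/C_0$. If the sign of $\tau$ were negative,
one would exchange left and right throughout. Countably many such sets cover
almost all parameters without an attracting cycle. The letters $c,C$ denote
positive constants, uniform on $K$.

Measure means outer Lebesgue measure. By the theorems of Lebesgue and Egorov,
applied to a measurable hull, a set of positive measure has a subset of positive
measure at whose points its density tends to $1$ uniformly. We call it a
\emph{uniform density subset}.

\section{One-sided continuation of chaotic orbits}\label{sec:cont}

The first two lemmas are classical in substance; see \cite{N93} and \cite{BC85}.

\begin{lemma}\label{lem:exp}
Let $a\in K$, let $(y_l)$ be an orbit of $f_a$ in $I_a$, and let $0<\beta\le1$.
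If $B_l\ge e^{-\lambda_0/2}\max(2|y_l|,\beta)$ for all $l$, then
$B_j\cdots B_{j+n-1}\ge c\beta e^{\lambda_0n/2}$ for all $j,n$.
\end{lemma}

\begin{proof}
We show by induction on $n$ that
\begin{enumerate}
\item[(a)] if $|y_n|\le|y_l|$ for $0\le l<n$, then
$\prod_{l=0}^{n-1}|2y_l|\ge e^{\lambda_0n}$;
\item[(b)] if $|y_0|\le|y_l|$ for $1\le l\le n$, then
$\prod_{l=1}^{n}|2y_l|\ge e^{\lambda_0n}/C_0$.
\end{enumerate}
Consider a component of the set of $y_0$ satisfying the hypothesis, with
$y_0\ge0$ in (b). The product is $|Df_a^n|$ at $y_0$ or at $y_1$. It does not
vanish on the component, because $0$ is not periodic. By the minimum principle
for negative Schwarzian derivative, it suffices to treat the endpoints. The
endpoint $y_0=0$ in (b) is covered by Eq.\,\eqref{eq:CE}. At any other endpoint,
one of the inequalities is an equality $|y_l|=|y_k|$ with $l<k$. Then $y_{l+1}$ is
periodic and $k-l$ consecutive factors form its multiplier. Apply (K1) to these
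factors and the induction hypothesis to the others.

Now split $B_j\cdots B_{j+n-1}$ at the index where $|y_l|$ is least. Bound that
factor using $\beta$, the earlier ones by (a), and the later ones by (b).
\end{proof}

\begin{lemma}\label{lem:bind}
Let $a\in K$, let $\rho$ be small, and let $\rho<\sigma\le(\log1/\rho)^{-4}$. Let
$p$ be the first integer with $\rho|D_p|\ge\sigma$. Then $p\le C\log(1/\rho)$, and
$\rho|D_i|\le4\sigma$ for $i\le p$. If $y^2\le\rho$, then
$f_a^i(y)=c_i(1+O(\sigma p^2))$ for $1\le i\le p$.
\end{lemma}

\begin{proof}
The first two claims follow from Eq.\,\eqref{eq:CE} and $|f_a'|\le4$. In
particular $\sigma p^3$ is small. The differences $\delta_i=f_a^i(y)-c_i$ satisfy
$\delta_1=-y^2$ and $\delta_{i+1}=-\delta_i(2c_i+\delta_i)$. Since
$|c_i|\ge p^{-2}/C_0$, induction gives
$|\delta_{i+1}|\le\rho|D_i|e^{C\sigma p^3}\le8\sigma$.
\end{proof}

Write $H(r)=\{z:|z|<r,\ \Re z>0\}$. For an orbit $(y_l)$ of $f_a$, let $\omega_l$
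be the sign of $y_l$, with $\omega_l=1$ if $y_l=0$. Let
$q_l(z)=(y_l^2+\tau z)^{1/2}$ be the principal root. For $\Re z>0$,
\begin{equation}\label{eq:q}
 |q_l|^2\ge\max(y_l^2,\tau|z|),\qquad
 \Re q_l\ge\max\big((y_l^2+\tau\Re z)^{1/2},\ |q_l|/\sqrt2\big).
\end{equation}

\begin{lemma}\label{lem:leaf}
There are $\gamma,r_0>0$ with the following property. For $a\in K$ and every orbit
$(y_l)$ in $I_a$, there are functions $\varphi_l$, holomorphic on $H(r_0)$ and
real on $(0,r_0)$, such that $\varphi_{l+1}(z)=f_{a+z}(\varphi_l(z))$ and
\begin{equation}\label{eq:leaf}
 |\varphi_l-\omega_lq_l|\le|z|^\gamma|q_l|,\qquad |\varphi_l-y_l|\le C_1|z|^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the set of all sequences of holomorphic functions, real on
$(0,r_0)$, that satisfy Eq.\,\eqref{eq:leaf}. For large $C_1$ it contains
$(\omega_lq_l)$. It is convex, and compact for termwise locally uniform
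convergence. Given $(\varphi_l)\in\mathcal C$, put $b_l=y_l+\varphi_l$. By
Eq.\,\eqref{eq:q},
\begin{equation}\label{eq:b}
 |b_l|\ge(1-2|z|^\gamma)\max(2|y_l|,c|z|^{1/2}).
\end{equation}
By Lemma~\ref{lem:exp}, the series
\[
 w_l=\frac z{b_l}-\frac z{b_lb_{l+1}}+\frac z{b_lb_{l+1}b_{l+2}}-\cdots
\]
converges, and $|w_l|\le C_2|z|^{1/2}$ with $C_2$ independent of $C_1$. It
satisfies $b_lw_l=z-w_{l+1}$. We claim that, for a suitable $\gamma>0$,
\begin{equation}\label{eq:claim}
 |z-w_{l+1}-\tau z|\le C|z|^{2\gamma}\rho,\qquad\text{where }\rho=|q_l|^2 .
\end{equation}
If $\rho\ge|z|^{1/4}$, this is clear for $\gamma\le1/8$. Otherwise apply
Lemma~\ref{lem:bind} with $\sigma=\rho^{1/4}$. As $|z|\le C\rho$, we get
$b_{l+i}=2c_i(1+O(\sigma p^2))$ for $1\le i\le p$. Expanding $w_{l+1}$ to $p$ terms
gives
\[
 z-w_{l+1}=z\big(\tau+O(\sigma p^3)+O(e^{-\lambda_0p})\big)+O(|z|^{1/2}/|D_p|).
\]
Since $4^p\ge|D_p|\ge\rho^{-3/4}$, the error is $O(\rho^{1+\gamma_1})$ for some
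$\gamma_1\in(0,1)$ depending only on $\lambda_0$. This proves the claim with
$\gamma=\gamma_1/8$.

By Eq.\,\eqref{eq:claim}, $y_l^2+b_lw_l$ has a square root
$\hat\varphi_l=\omega_lq_l(1+O(|z|^{2\gamma}))$. Moreover
$|\hat\varphi_l-y_l|=|b_lw_l|/|y_l+\hat\varphi_l|\le2C_2|z|^{1/2}$. So if
$C_1\ge2C_2$ and $r_0$ is small, $\varphi\mapsto\hat\varphi$ is a continuous
self-map of $\mathcal C$. It has a fixed point by the Schauder--Tychonoff theorem.
At a fixed point $\varphi_l-y_l=w_l$, and $b_lw_l=z-w_{l+1}$ becomes the required
recursion.
\end{proof}

For each $a\in K$ we apply this to the orbit $y_l=\xi_l(a)$ of the seed. We denote
the result by $\varphi^a_l$, with $\varphi^a_l(0)=y_l$. The function
\[
 E_a(z)=X(a+z)-\varphi_0^a(z),\qquad z\in H(r_0),
\]
measures how fast the seed leaves the continuation of its own orbit. We may assume
$|E_a|\le1$.

The next lemma says that two continuations hardly separate as one moves to the
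right. The reason is that each $\Re q_l$ is smallest at the left of its domain.

\begin{lemma}\label{lem:mono}
Let $a,b\in K$ with $t=b-a>0$ small. If $|E_a(t)|\le e^{-P}$ with $P\ge0$, then
\[
 |E_b(\zeta)-E_a(t+\zeta)|\le Ce^{-P(1-Ct^\gamma)}\qquad\text{for }\zeta\in H(t).
\]
\end{lemma}

\begin{proof}
Put $\chi_l(\zeta)=\varphi_l^b(\zeta)-\varphi_l^a(t+\zeta)$ and
$B_l(\zeta)=\varphi_l^b(\zeta)+\varphi_l^a(t+\zeta)$. Then $\chi_{l+1}=-B_l\chi_l$
and $\chi_0(0)=E_a(t)$, and we must bound $\chi_0(\zeta)$. Let $y_l=\xi_l(a)$,
$\tilde y_l=\xi_l(b)$ and $v_l=(y_l^2+\tau(a)t)^{1/2}+|\tilde y_l|$. Let $n$ be the
first index at which the signs of $y_n$ and $\tilde y_n$ differ. For $l<n$,
Eqs.\,\eqref{eq:q} and \eqref{eq:leaf} give
\[
 |B_l(\zeta)|\ge(1-Ct^\gamma)v_l,\qquad |B_l(0)|\le(1+Ct^\gamma)v_l .
\]
They also give $|\chi_n(\zeta)|\le Cv_n\le C|\chi_n(0)|$. Hence
$|\chi_0(\zeta)|\le Ce^{Cnt^\gamma}e^{-P}$.

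Next, $v_l^2\ge\max(2|y_l|,c\sqrt t)\max(2|\tilde y_l|,c\sqrt t)$. Applying
Lemma~\ref{lem:exp} to both orbits gives
$|\chi_0(\zeta)|\le Ct^{-1/2}e^{-\lambda_0n/2}$. If the signs never differ, this
holds for all $n$ and $\chi_0=0$. Otherwise use the second bound when
$n\ge(2/\lambda_0)(P+\log1/t)$, and the first bound for smaller $n$.
\end{proof}

Let $\mathcal M$ be the set of complex $a$ for which the orbit of $0$ is bounded.
The following lemma is the only place where the particular form of $X$ is used.

\begin{lemma}\label{lem:active}
Every open subset of $\{\Re a>0\}$ that meets the complement of $\mathcal M$
contains a parameter for which $\xi_n(a)$ is unbounded. In particular,
$E_a\not\equiv0$ if $a\in K$ is accumulated from the right by $K$.
\end{lemma}

\begin{proof}
Use the complex parameter $\mu$. The set $\Omega$ of $\mu$ with
$a(\mu)\notin\mathcal M$ is connected, by the maximum principle. Over each disc
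in $\Omega$, the filled Julia set is a Cantor set that moves by a holomorphic motion
$h_\mu$. Suppose the seed has a bounded orbit on a smaller disc. There
$h_\mu^{-1}(X)$ is continuous with values in a Cantor set, hence constant. By the
identity theorem, the seed follows one point of the motion over the whole disc. A
chain of discs then shows that its orbit is bounded on all of $\Omega$. This is
false for large real $\mu$, where $x_1>1$.

For $b\in K$ we have $c_{n+1}'(b)/D_n\to\tau(b)\ne0$. So $c_n'(b)$ is unbounded and
$b\in\partial\mathcal M$. If $E_a\equiv0$, the orbit of the seed is bounded on
$a+H(r_0)$, which contains such a point $b$.
\end{proof}

\section{No seed is flat}\label{sec:flat}

Fix $\theta\in(0,\frac12)$. We say that $a$ has a \emph{sweep of radius $r$ at time
$n$} if $r$ is a negative power of $2$ and
\begin{equation}\label{eq:sweep}
 r|\xi_n'(a)|\ge r^\theta,\qquad
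 \Big|\frac{\xi_n'(a+z)}{\xi_n'(a)}-1\Big|\le\frac12\quad\text{for }|z|\le r.
\end{equation}

\begin{proposition}\label{prop:sweep}
For every $\theta$, almost every $a\in K$ has sweeps of arbitrarily small radius.
\end{proposition}

We need a lemma of function theory, in the spirit of the inequalities of Boole and
Kolmogorov for the Hilbert transform. It says that a holomorphic function cannot
achieve its growth within a very small part of the real axis.

\begin{lemma}\label{lem:pot}
Given $A\ge1$ and $\kappa\in(0,1)$, there is $c_*\in(0,1)$ with the following
property. Let $d\ge1$. Let $F$ be holomorphic on $H(4)$ and real on $(0,4)$, with
\[
 |F|\le e^{Ad},\qquad \sup_{(0,2]}|F|=1,\qquad \sup_{(0,\kappa]}|F|\le e^{-d}.
\]
Then there is a set $G\subset[\kappa/4,3]$ of measure at least $c_*$ such that, for
$t\in G$,
\[
 F'(t)/F(t)\ge c_*d,\qquad |F(t)|\ge e^{-d/c_*},
\]
and on the disc $|\zeta-t|<c_*/d$ one has $F\ne0$ and $|(F'/F)'|\le d^2/c_*$.
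\end{lemma}

\begin{proof}
Constants here depend on $A$ and $\kappa$. Choose $t_0\in[\kappa,2]$ with
$|F(t_0)|=1$, and put $t_1=\kappa/2$. By the inequalities of Jensen and Harnack,
on a fixed neighbourhood of the rectangle
$\mathcal R=[\kappa/4,3]+i[0,\kappa/8]$ we can write
\[
 F=e^g\prod_{j=1}^N(\zeta-\zeta_j),\qquad
 N\le Cd,\quad|\zeta_j|<4,\quad|\Re g|+|g'|+|g''|\le Cd .
\]
Let $\zeta_j^-$ be whichever of $\zeta_j,\bar\zeta_j$ has non-positive imaginary
part, and put
\[
 V=\frac1d\Big(\Re g+\sum_j\log|\zeta-\zeta_j^-|\Big),\qquad
 \Phi=\frac1d\Big(g'+\sum_j\frac1{\zeta-\zeta_j^-}\Big).
\]
On $\mathcal R$ we have $V\le C$, and $\Im\Phi\le C_3-1$ for some constant $C_3$.
The horizontal derivative of $V$ is $\Re\Phi$. On the real axis
$V=d^{-1}\log|F|$.

Let $\eta>0$ be small. Then $V(t_0+i\eta)\ge-C\eta$, because moving upwards
increases each $|\zeta-\zeta_j^-|$. Also $V(t_1+i\eta)\le-1+C\eta$, by the
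two-constants theorem. Thus
\begin{equation}\label{eq:rise}
 \int_{t_1}^{t_0}\Re\Phi(t+i\eta)\,\dd t\ge1-C\eta .
\end{equation}
Let $G_0=\{t\in[\kappa/4,3]:\Re\Phi(t)>1/8\}$, and suppose that $|G_0|\le\eta^2$.
The function $\Theta=\arg(C_3+i(\Phi-\frac18))$ is harmonic inside $\mathcal R$ and
bounded by $\pi/2$. It is non-positive on the base of $\mathcal R$, outside $G_0$
and a finite set. Estimating harmonic measures, we get for $t_1\le t\le t_0$
\[
 \Theta(t+i\eta)\le C(\eta+|G_0|/\eta)\le C\eta,\qquad\text{hence}\qquad
 \Re\Phi\le\tfrac18+C\eta\,(C_3-\Im\Phi)\ \text{ at }t+i\eta .
\]
The integral of $C_3-\Im\Phi$ along this segment is at most $C+\pi N/d\le C$. So the
left side of Eq.\,\eqref{eq:rise} is at most $\frac14+C\eta$. This is a
contradiction for a small fixed $\eta$, and therefore $|G_0|>\eta^2$.

Remove from $G_0$ the points within $\delta/d$ of some $\Re\zeta_j$. They have
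measure at most $C\delta$. On the remaining set, the integral of
$\sum_j|t-\zeta_j|^{-2}$ is at most $Cd^2/\delta$, and that of
$\sum_j\log^+(1/|t-\zeta_j|)$ is at most $Cd$. For small $\delta$, Markov's
inequality leaves a set $G$ with the stated properties.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sweep}]
Suppose not. Then there is $K_1\subset K$ of positive measure whose points have no
sweep below some fixed radius. Let $K_2$ be a uniform density subset of $K_1$, and
let $K_3$ be one of $K_2$. The following situation is impossible:
\begin{quote}
$(\star)$ there are $b_k\in K_2$, $h_k\to0$, times $n_k$ and
$\sigma_k\ge h_k^{\theta/2}$ such that
$(\xi_{n_k}(b_k+h_k\zeta)-\xi_{n_k}(b_k))/\sigma_k$ converges locally uniformly on
the unit disc to a non-constant function.
\end{quote}
Indeed, take a real interval on which the derivative of the limit does not vanish.
For large $k$, its image under $\zeta\mapsto b_k+h_k\zeta$ meets $K_1$. All points of
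this image have a sweep of radius comparable to $h_k$.

For $a\in K_3$, define a real and a complex depth,
\[
 P(a,r)=-\log\sup_{(0,r]}|E_a|,\qquad Q(a,r)=-\log\sup_{H(r)}|E_a| .
\]
Both increase as $r$ decreases. We have $0\le Q\le P<\infty$ by
Lemma~\ref{lem:active}. We shall show that $P$ grows faster than $\log(1/r)$ at
every point, but not on average.

\smallskip\noindent\emph{Step 1: $P(a,r)/\log(1/r)\to\infty$ as $r\to0$, for each
$a\in K_3$.}
Let $N(r)$ be the supremum of the $n$ such that $|\xi_n|\le10$ on the disc $B(a,r)$.
The bound then holds at all earlier times too. Let $\delta>0$. By Montel's theorem
and the failure of $(\star)$, for small $r$ and $n\le N(r)$ we have
$|\xi_n-\xi_n(a)|\le\delta$ on $B(a,r/2)$. While it is below $1$, this deviation is
multiplied by at most $5$ per iterate, up to an additive $r$. So on $B(a,r/2)$ the
bound $10$ persists for about $\log(1/(\delta+r))/\log5$ further iterates. It follows
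that $N(r)/\log(1/r)\to\infty$.

Fix $A$, and let $n=\lfloor A\log(1/t)\rfloor$ with $t>0$ small. Cauchy's estimate on
$B(a,t^{1/10})$ gives $|\xi_l(a+t)-\xi_l(a)|\le Ct^{9/10}$ for $l\le n$. At each
iterate, $\xi_l(a+t)-\varphi^a_l(t)$ is multiplied by
$-(\xi_l(a+t)+\varphi^a_l(t))$. By Eq.\,\eqref{eq:b} and Lemma~\ref{lem:exp},
$|E_a(t)|\le Ct^{-1/2}e^{-\lambda_0n/2}$. Since $A$ is arbitrary, the claim follows.

\smallskip\noindent\emph{Step 2: for each integer $L\ge2$ there is $C_4$ such that,
for $a\in K_3$ and all uniformly small $Y$,}
\begin{equation}\label{eq:inc}
 P(a,2Y/L^2)-P(a,2Y)\le\tfrac18\big(P(a,2Y)-Q(a,4Y)\big)+Y^{\gamma/2}P(a,2Y)+C_4 .
\end{equation}
Otherwise there is a sequence of pairs $(a,Y)$, with $Y\to0$, along which the left
side $d$ exceeds the first two terms on the right by an amount tending to infinity.
We work along this sequence and show that $(\star)$ occurs. Write $P=P(a,2Y)$,
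$s=\log(1/Y)$, $y_l=\xi_l(a)$ and $\varphi_l=\varphi_l^a$. We have $d\to\infty$ and
$P\le dY^{-\gamma/2}$.

Lemma~\ref{lem:pot} applies to $F(\zeta)=e^PE_a(Y\zeta)$, with $A=8$ and
$\kappa=2/L^2$. By uniform density we can choose $t\in YG$ with $a+t\in K_2$. Note that
$t$ is comparable to $Y$. Put
\[
 E_l(z)=\xi_l(a+z)-\varphi_l(z),\qquad
 \tilde E_l(z)=E_a(z)\prod_{j<l}(-2\varphi_j(z)).
\]
Then $E_{l+1}=-E_l(2\varphi_l+E_l)$, and $\tilde E_l$ is the linear approximation of
$E_l$. Let $n$ be the first index with $|\tilde E_n(t)|\ge s^{-2}|\varphi_n(t)|$. Since
$|E_a(t)|\ge e^{-P-d/c_*}$, Lemma~\ref{lem:exp} gives $n\le C(P+d+s)$. Hence
$nY^\gamma=o(d)$.

On $B(t,t/4)$, Eq.\,\eqref{eq:leaf} and Cauchy's estimate give
$\varphi_j'/\varphi_j=\tau/(2q_j^2)+O(Y^{\gamma-1})$. The main terms are positive at
$t$, so they cannot cancel the growth of $E_a$:
\[
 \Lambda:=\frac{E_a'(t)}{E_a(t)}+\sum_{j<n}\frac{\tau}{2q_j(t)^2}\ge\frac{c_*d}Y .
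\]
Let $h=c_*^3/(4\Lambda)$, so that $h=o(Y)$. On $B(t,h)$, the function $E_a'/E_a$ differs
from its value at $t$ by at most $\Lambda/4$. Each $q_j$ and $\varphi_j$ changes by a
factor $1+o(1)$, uniformly in $j$. The errors $O(nY^{\gamma-1})$ are $o(\Lambda)$.
Consequently, on this disc,
\[
 |\tilde E_l'/\tilde E_l|\le2\Lambda\quad(l\le n),\qquad
 |\tilde E_n'/\tilde E_n-\Lambda|\le\Lambda/2 .
\]
After passing to a subsequence, $\tilde E_n(t+h\zeta)/\tilde E_n(t)$ converges to a
non-constant function $w(\zeta)$.

The terms of $\sum_{l<n}|\tilde E_l(t)/\varphi_l(t)|$ are all below $s^{-2}$. They are
also at most $CY^{-1}e^{-\lambda_0(n-l)/2}$, by Lemma~\ref{lem:exp},
$|\tilde E_{n-1}(t)|\le C$ and $|\varphi_l(t)|\ge c\sqrt Y$. So the sum is $O(1/s)$,
and the same holds throughout $B(t,h)$. By induction, $E_l=\tilde E_l(1+o(1))$ on
$B(t,h)$ for $l\le n$. Put $\sigma_0=|\tilde E_n(t)|$. Along a further subsequence,
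one of two cases holds.

If $\sigma_0\ge Y^{\theta/2}$, then $\varphi_n=y_n+O(\sqrt Y)=y_n+o(\sigma_0)$. So
$(\star)$ holds at $a+t$ with radius $h$ and time $n$.

If $\sigma_0<Y^{\theta/2}$, the orbit is near the critical point. Put
$\sigma_1=\sigma_0(\sigma_0+|\varphi_n(t)|)$. Along a subsequence,
$E_{n+1}(t+h\zeta)/\sigma_1$ converges to $w(2\alpha+\beta w)$ with
$|\alpha|+|\beta|=1$, which is not constant. The number $\rho=2s^2\sigma_1$ satisfies
\[
 \max(y_n^2,cY)\le\rho\le4s^4Y^\theta .
\]
Apply Lemma~\ref{lem:bind} with $\sigma=Y^{\theta/4}$. It gives
$\varphi_{n+i}=c_i(1+O(\sigma p^2))$ for $1\le i\le p$. By induction,
$E_{n+1+i}=D_iE_{n+1}(1+O(\sigma p^3))=O(\sigma)$ on $B(t,h)$ for $i\le p$. Finally
$\sigma_1|D_p|\ge\sigma/(2s^2)\ge Y^{\theta/2}$. As in the first case, $(\star)$ holds,
now at time $n+1+p$. This proves Eq.\,\eqref{eq:inc}.

\smallskip\noindent\emph{Step 3: averaging.}
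Fix a large integer $L$ and then a small $Y_0$. Choose $K_4\subset K_3$ of positive
measure on which $P(a,2Y_0)$ is bounded. Consider the nested grids of intervals $J$ of
length $Y_k=Y_0L^{-2k}$, and keep only those that meet $K_4$. Put
\begin{gather*}
 P(J)=\sup_{a\in J\cap K_4}P(a,2|J|),\qquad Q(J)=\inf_{a\in J\cap K_4}Q(a,4|J|),\qquad
 S(J)=P(J)-Q(J),\\
 R(J)=\tfrac18S(J)+|J|^{\gamma/2}P(J)+C_4 .
\end{gather*}
These numbers are finite, by Eq.\,\eqref{eq:inc} and induction on $k$. Divide $J$ into
$L$ equal blocks, numbered from the left. Let $P_j$ be the larger of $Q(J)$ and the
supremum of $P(a,2|J|)$ over the points of $K_4$ in the first $j$ blocks. Put
$P_{-1}=P_0=Q(J)$. Let $J'$ be an interval of the next grid lying in block $j$. By
Eq.\,\eqref{eq:inc},
\begin{equation}\label{eq:P}
 P(J')\le P_j+R(J)\le P(J)+R(J).
\end{equation}

To bound $Q(J')$ from below, take $b\in J'\cap K_4$, and take $a\in K_4$ in one of the
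first $j-2$ blocks. Then $t=b-a\in[|J|/L,|J|]$. On the disc $B(t,|J|/L)$ we have
$|E_a|\le e^{-Q(J)}$, and on its real diameter $|E_a|\le e^{-P(a,2|J|)}$. The
two-constants theorem on each half of this disc gives
\[
 \log|E_a(t+\zeta)|\le-P(a,2|J|)+C_5S(J)/L\qquad\text{for }|\zeta|<4|J'|,
\]
with an absolute constant $C_5$. Lemma~\ref{lem:mono} transfers this bound to
$E_b(\zeta)$, with a loss of $C|J|^\gamma P(J)+C$. We may assume that this loss is at
most $R(J)$. Since also $Q(J')\ge Q(J)$, we obtain
\[
 Q(J')\ge P_{j-2}-C_5S(J)/L-R(J).
\]
Together with Eq.\,\eqref{eq:P}, this gives
$S(J')\le P_j-P_{j-2}+C_5S(J)/L+2R(J)$. The differences telescope:
$\sum_j(P_j-P_{j-2})\le2S(J)$. Therefore, if $L\ge4(2+C_5)$,
\[
 \sum_{J'\subset J}|J'|\,S(J')\le|J|\big(\tfrac14S(J)+2R(J)\big).
\]
Let $\Sigma_k=\sum|J|(P(J)+S(J))$, the sum being over the $k$-th grid. The last
inequality and Eq.\,\eqref{eq:P} give
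\[
 \Sigma_{k+1}\le(1+3Y_k^{\gamma/2})\,\Sigma_k+C,\qquad\text{so}\qquad \Sigma_k=O(k).
\]
By Fatou's lemma, $\liminf_kP(a,2Y_k)/k<\infty$ for almost every $a\in K_4$. This
contradicts Step 1.
\end{proof}

\section{From one sweep to exponential growth}\label{sec:growth}

We now show that a single small sweep almost surely starts an infinite chain of them.
The scheme is that of parameter exclusion \citep{BC85,T93,S11}. After a sweep, the
parameter is nearly frozen, and the estimates (K3) for one map apply.

\begin{proposition}\label{prop:growth}
For almost every $a\in K$, the orbit $\xi_n(a)$ is equidistributed for $\nu_a$, and
\[
 \lim_{n\to\infty}\frac1n\sum_{j=1}^n\log|2\xi_j(a)|
 =\lim_{n\to\infty}\frac1n\log|\xi_n'(a)|=\lambda(a).
\]
\end{proposition}

\begin{proof}
Fix a Lipschitz function $\psi$, and $\varepsilon>0$ small in terms of $C_0,\lambda_0$.
Say that $y$ is \emph{$(a,m,\eta)$-typical}, relative to given numbers $\lambda$ and
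$\bar\psi$, if
\[
 \big|\log|Df_a^j(y)|-j\lambda\big|\le\eta m,\qquad
 \Big|\sum_{i<j}\psi(f_a^iy)-j\bar\psi\Big|\le\eta m\qquad(0\le j\le m).
\]
Split $K$ into countably many sets $K'$ with two properties. First, $\lambda(a)$ and
$\int\psi\,\dd\nu_a$ are within $\varepsilon/2$ of constants $\lambda\ge\lambda_0$ and
$\bar\psi$. Second, the points of $I_a$ that are not $(a,m,\varepsilon)$-typical have
measure at most $Ce^{-c_1m}$, uniformly on $K'$. This is possible by (K3). For $j$
below a small multiple of $\varepsilon m$, use $|f_a'|\le4$ and the estimate at that
multiple. Fix one $K'$, and take $\theta<\min(c_1,\lambda_0,1)/100$.

For small $r$, put $m=\lfloor\frac1{10}\log(1/r)\rfloor$. The first $m$ points of a
$(b,m,\varepsilon)$-typical orbit stay at distance at least $\frac12e^{-2\varepsilon m}$
from $0$. If $|a-b|\le r$, the orbits of one point under $f_a$ and $f_b$ differ by at
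most $5^mr\le r^{4/5}$ up to time $m$. So a $(b,m,\varepsilon)$-typical point is
$(a,m,2\varepsilon)$-typical. Suppose that $y=\xi_n(a)$ is such a point and that
$u=\xi_n'(a)$ satisfies $|u|\ge\frac12r^{\theta-1}$. With $\Pi_j=Df_a^j(y)$,
\begin{equation}\label{eq:u}
 \xi_{n+j}'(a)=\Pi_j\Big(u+\sum_{i=1}^j\frac1{\Pi_i}\Big)=\Pi_ju\,(1+o(1))
 \qquad(j\le m,\ r\to0).
\end{equation}

\smallskip\noindent\emph{Sweeps end at typical points.}
Let $J$ be an interval of length $r/4$. Let $\mathcal N$ be the set of times $n$ at
which some $b\in J\cap K'$ has a sweep of radius $r$. For such $n$, the function $\xi_n$
is monotone on $J$, with $|\xi_n'|\ge\frac12r^{\theta-1}$. So $\xi_n(a)$ is
$(a,m,2\varepsilon)$-typical for all $a\in J$ outside a set of measure at most
$C(e^{-c_1m}+r)r^{1-\theta}$. The term $r$ accounts for the difference between $I_a$ and
$I_b$.

We claim that $\mathcal N$ has at most $m$ elements. Let $n_0=\min\mathcal N$. By
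Eq.\,\eqref{eq:u}, some $a\in J$ has
$r|\xi_{n_0+m}'(a)|\ge cr^\theta e^{(\lambda-2\varepsilon)m}$, which is large. By
Cauchy's estimate, $|\xi_{n_0+m}|$ exceeds $10$ somewhere on $B(a,r/2)$, and so do all
later $|\xi_n|$. On the other hand, Eq.\,\eqref{eq:sweep} and $|\xi_n|\le2$ on the real
diameter imply $|\xi_n|\le8$ on the disc of a sweep. This proves the claim.

Summing over $n$ and $J$, the exceptional parameters at radius $r$ have measure at most
$Cm(e^{-c_1m}+r)r^{-\theta}$. This is summable over dyadic $r$. By the Borel--Cantelli
lemma, for almost every $a\in K'$, every sweep of small enough radius ends at an
$(a,m,2\varepsilon)$-typical point. Fix such a parameter $a$.

\smallskip\noindent\emph{Each small sweep produces another.}
Let $a$ have a sweep of small radius $r$ at time $n$. Put $y_j=\xi_{n+j}(a)$,
$A_j=|\Pi_j/y_j|$ and $\sigma=e^{-\theta m}$. Typicality gives
$|y_j|\ge\frac12e^{-4\varepsilon m}$ and $|\log A_j-j\lambda|\le7\varepsilon m$ for $j<m$.
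Let $k\le3m/4$ maximise $A_ke^{-k\lambda/2}$. Then $k\ge m/2$,
$A_k\ge e^{\lambda m/3}$ and $\sum_{j\le k}A_j\le CA_k$. We claim that some
$m'\in[m/2,m]$ satisfies
\begin{equation}\label{eq:mprime}
 \sum_{j<m'}A_j\le CA_k,\qquad|\Pi_{m'}|\ge\sigma A_k .
\end{equation}
If $y_k^2\ge\sigma$, take $m'=k$. Otherwise apply Lemma~\ref{lem:bind} with
$\rho=y_k^2$, and take $m'=k+1+p$. Here $p\le C\varepsilon m$, so $m'\le m$. We have
$|\Pi_{k+1+i}|=(2+o(1))A_k\rho|D_i|$ for $0\le i\le p$. Hence
$A_{k+i}\le C\sigma p^2A_k$ for $1\le i\le p$, and Eq.\,\eqref{eq:mprime} follows.

Let $r_1=\kappa/(|u|A_k)$, where $\kappa>0$ is a small constant. Then
$r_1\le r^{1+\lambda_0/60}$. For $|z|\le r_1$, put $w_j=\xi_{n+j}(a+z)-y_j$. By
Eq.\,\eqref{eq:sweep}, $w_0=uz(1+o(1))$. Moreover
\[
 \frac{w_{j+1}}{\Pi_{j+1}uz}=\frac{w_j}{\Pi_juz}\Big(1+\frac{w_j}{2y_j}\Big)
 +\frac1{\Pi_{j+1}u}.
\]
By Eq.\,\eqref{eq:mprime} and induction, $w_{m'}=\Pi_{m'}uz\,(1+O(\kappa)+o(1))$. Take
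a dyadic $r'\in[r_1/4,r_1/2]$. Then $r'|\xi_{n+m'}'(a)|\ge c\sigma\ge(r')^\theta$. By
Cauchy's estimate, $a$ has a sweep of radius $r'$ at time $n+m'$.

\smallskip\noindent\emph{Conclusion.}
By Proposition~\ref{prop:sweep}, almost every $a\in K'$ has a small sweep. So it has an
infinite chain of sweeps, at times $n_i$ and with radii $r_i\to0$. The associated
$m_i\to\infty$ satisfy $m_i/2\le n_{i+1}-n_i\le m_i$. Since
$r_i^{-1/2}\le|\xi_{n_i}'(a)|\le C4^{n_i}$, we also have $m_i\le n_i$ for large $i$. Add
the typicality estimates of the successive blocks, and use Eq.\,\eqref{eq:u}. This shows
that
\[
 \sum_{j=1}^n\log|2\xi_j(a)|-n\lambda,\qquad \log|\xi_n'(a)|-n\lambda,\qquad
 \sum_{j<n}\psi(\xi_j(a))-n\bar\psi
\]
are all at most $6\varepsilon n+o(n)$ in modulus. Let $\varepsilon\to0$ along a
sequence, and let $\psi$ range over a countable uniformly dense family.
\end{proof}

\section{Periodic windows and the growth of the index}\label{sec:index}

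Inside a periodic window, the seed may lie on a chaotic repeller. We first show that
this is rare. The classical results used here can be found in \cite{dMvS93} and
\cite{DH85}.

\begin{lemma}\label{lem:window}
For almost every $a\in(\frac34,2)$ such that $f_a$ has an attracting cycle, the cycle
attracts $X(a)$.
\end{lemma}

\begin{proof}
Let $W$ be a maximal interval on which a given cycle is attracting. Let $a_1$ be the
endpoint at which its multiplier is $-1$. For $a\in W\cup\{a_1\}$, the cycle attracts
from both sides, by the negative Schwarzian derivative. By the theorems of Singer and
Ma\~n\'e, its basin $U_a\subset I_a$ is open and dense, and $I_a\setminus U_a$ is
hyperbolic. A compact subset of $U_a$ lies in $U_b$ for all $b\in W$ near $a$, because
the cycle has a persistent trapping neighbourhood.

Suppose $X(a)\notin U_a$. By hyperbolicity, its orbit has a holomorphic continuation
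$\varphi_l(z)$ on a full disc about $z=0$. Call $a$ \emph{persistent} if
$X(a+z)\equiv\varphi_0(z)$. If $a$ is not persistent, then
$X(a+z)-\varphi_0(z)\sim\alpha z^k$ with $\alpha\ne0$ and $k\ge1$. Define $r_n$ by
$r_n^k|Df_a^n(X(a))|=\delta$, where $\delta$ is small. The $r_n$ decay exponentially, and
bounded distortion gives
\[
 \xi_n(a+r_n\zeta)-\varphi_n(r_n\zeta)=\pm\alpha\delta\zeta^k(1+O(\delta)+o(1))
 \qquad(|\zeta|\le1).
\]
So a subsequence of $\xi_n(a+r_n\zeta)$ has a non-constant limit. This limit maps a
subinterval of $(0,1)$, and one of $(-1,0)$, into a compact subset of $U_a$. Hence, on
each side of $a$ that lies in $W$, the attracted parameters have positive upper density
at $a$.

By the density theorem, it remains to exclude persistent parameters. Take a maximal open
interval of them in $W$, and let $a'$ be its endpoint on the side of $a_1$. There are no
attracted parameters in this interval. So $X(a')\notin U_{a'}$, and $a'$ is persistent by
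the previous paragraph. Thus $a'=a_1$, and the orbit of the seed is bounded on a complex
neighbourhood of $a_1\in\partial\mathcal M$. This contradicts Lemma~\ref{lem:active}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Suppose first that $\mathcal L_\mu$ has an attracting cycle. Its period is at least $2$,
since $\mu>3$. By Lemma~\ref{lem:window} we may assume that it attracts $x_0$. We also
discard the countably many superattracting parameters. Equidistribution and
$\lambda_N\to\lambda<0$ follow. On a small complex neighbourhood of $\mu$, the orbit
converges to the cycle uniformly and exponentially fast. On its real part, the signs of
all the $x_{n+1}-x_n$ are constant. So $\LD(\cdot\,;N)-N\ell$ extends to a holomorphic
function that is bounded independently of $N$. Cauchy's estimate gives (i).

For almost every other parameter, Proposition~\ref{prop:growth} applies. Since
$x_n=\frac12+\xi_n(a)/\mu$ and $\dd a/\dd\mu>0$, it gives all the assertions except the
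last limit. Put $u_n=\partial_\mu x_n$, $v_n=\partial_\mu^2x_n$ and
$g_n=\mathcal L_\mu'(x_n)$. Then
\begin{equation}\label{eq:v}
 u_{n+1}=g_nu_n+O(1),\qquad v_{n+1}=g_nv_n-2\mu u_n^2+O(|u_n|).
\end{equation}
We know that $|u_n|=e^{\lambda n+o(n)}$, and that
$\prod_{j<i<n}|g_i|=e^{\lambda(n-j)+o(n)}$ uniformly in $0\le j<n$. Solving the
recursion gives $|v_n|\le e^{2\lambda n+o(n)}$. Hence
$M_N:=\max_{n\le N}\DLD(\mu;n)\le e^{2\lambda N+o(N)}$.

For the lower bound, note that $\LD(\mu;n+1)-\LD(\mu;n)=\pm(x_{n+1}-x_n)$ near $\mu$. So
$|v_{n+1}-v_n|$ and $|v_{n+2}-v_{n+1}|$ are at most $2M_N$ for $n\le N-2$. By
Eq.\,\eqref{eq:v}, up to errors $O(M_N+|u_n|+1)$,
\[
 (g_n-1)v_n=2\mu u_n^2,\qquad(g_{n+1}-1)v_n=2\mu g_n^2u_n^2 .
\]
Eliminating $v_n$, we get
\[
 u_n^2\,\big|g_{n+1}-1-g_n^2(g_n-1)\big|\le C(M_N+|u_n|+1).
\]
The expression between the bars is a polynomial of degree three in $x_n$. The orbit is
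equidistributed for a measure without atoms. So this polynomial is bounded away from zero
along a set of times that has a positive density. This set contains some $n\le N-2$ with
$n=N-o(N)$. Therefore $M_N\ge e^{2\lambda N-o(N)}$.
\end{proof}

\section{Concluding remarks}\label{sec:ccl}

For every seed, including the value $0.15$ used by \cite{D23}, the growth of $\DLD$
decides between order and chaos at almost every parameter. In the chaotic case it also
recovers the Lyapunov exponent. The series in Eq.\,\eqref{eq:T} then has a non-zero sum.
Thus transversality, which is usually a hypothesis on a marked point, holds automatically
here.

The result has two limitations. It concerns the exact second derivative, and we have not
analysed finite differences with a fixed step. The exact rate in (ii) is obtained for the
running maximum. For the index at a single time, this gives
$\limsup N^{-1}\log\DLD=2\lambda$, but we have not excluded cancellations at occasional
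values of $N$.

\defcitealias{DR26}{arXiv:2612.35111}
\end{document}
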